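\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Hot spots of polygons]{The number of sides of a polygon bounds the number of critical points of its torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion function of a polygonal domain with $n$ sides has at most $Cn^2$ critical points, where $C$ is an absolute constant. The domain may be nonconvex and may have holes, and nothing is assumed about its angles or side lengths. For polygons, this solves the problem of finding a purely geometric feature that controls the number of hot spots. We also show that the number of reflex corners is not such a feature: there are $n$-gons with a single reflex corner whose torsion function has at least $n-4$ local maxima.
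\end{abstract}

\maketitle

\section{Introduction}

The \emph{torsion function} of a bounded domain $\Omega\subset\C$ is the solution $v$ of
\begin{equation}\label{eq:torsion}
\begin{cases}
\Delta v=-2 & \text{in }\Omega,\\
v=0 & \text{on }\p\Omega.
\end{cases}
\end{equation}
When $\Omega$ is simply-connected, the critical points of $v$ are the unstressed points of a twisted bar with cross section $\Omega$. For general $\Omega$, the same function is the landscape of Filoche and Mayboroda \cite{FM}, whose peaks indicate where eigenfunctions localize. Following \cite{ELR}, we call the local maximum points of $v$ \emph{hot spots} and those of $\dist(\cdot,\p\Omega)$ \emph{far spots}.

In a convex domain $v$ has exactly one critical point, by a theorem of Makar-Limanov \cite{ML}. Magnanini \cite{Mag} asked for estimates in more complicated geometries, and conjectured that a simply-connected domain has no more hot spots than far spots. Edwards, Lundberg and Ramachandran \cite{ELR} refuted this with domains that have one far spot and arbitrarily many hot spots. Earlier, Gladiali and Grossi \cite{GG} had shown that the number of sign changes of the boundary curvature gives no control either. This leaves the following problem, raised in \cite{Mag,LR} and again in \cite{ELR}.

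\begin{prob}\label{prob}
Find purely geometric features of a nonconvex domain that bound the number of critical points of its torsion function.
\end{prob}

Our main result solves Problem \ref{prob} for polygons. A \emph{polygonal domain} is a bounded domain whose boundary is a finite union of disjoint simple closed polygonal curves. Its interior angles lie in $(0,\pi)\cup(\pi,2\pi)$, and a vertex is \emph{reflex} if its angle exceeds $\pi$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the torsion function of every polygonal domain with $n$ sides has at most $Cn^2$ critical points.
\end{thm}

To our knowledge, no bound depending only on $n$ was known. Compactness alone does not give one, since $n$-gons can degenerate to a strip, where the critical set is a whole line. For domains with holes, even finiteness is part of the assertion. Alessandrini and Magnanini \cite{AM} proved that the critical set is finite in smooth simply-connected domains, but in an annulus it is a circle.

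The closest earlier upper bounds are due to Lundberg and Ramachandran \cite{LR}, and they concern domains for which $\nabla v$ is algebraic. Their bound is linear in the degree when the harmonic part of $v$ has a rational complex derivative, and quadratic when $\Omega$ is the conformal image of a disk under a polynomial. Uniqueness of the critical point in certain nonconvex domains is studied in \cite{BDG}, and critical points of Neumann eigenfunctions of polygons in \cite{JM}.

For a polygon, $\nabla v$ is usually transcendental. We show that $v$ nevertheless obeys a form of B\'ezout's theorem, with $n$ in the role of the degree. A solution of a square system of equations is called \emph{nondegenerate} if the Jacobian determinant does not vanish there.

\begin{thm}\label{thm:bezout}
For every $d\ge1$ there is a constant $C(d)$ with the following property. Let $v$ be the torsion function of a polygonal domain $\Omega$ with $n$ sides. Let $P_1,P_2$ be real polynomials of degree at most $d$ in $x$, $y$, $v$ and the partial derivatives of $v$ of order at most $d$. Then the system $P_1=P_2=0$ has at most $C(d)n^2$ nondegenerate solutions in $\Omega$.
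\end{thm}

Here is an outline of the proofs, which occupy Section \ref{sec:upper}. Since $v$ vanishes on straight segments, the cubic differential $iv_{zzz}\,dz^3$ is real on $\p\Omega$. It therefore extends to the double of $\Omega$, with poles only at the vertices. This is a version of the observation behind Trefftz's solution of the torsion problem by Schwarz--Christoffel integrals \cite{Tr}; see also \cite{So}. It follows that $v$ is obtained from meromorphic functions of degree $O(n)$ by one exponential and a number of integrations that \emph{does not depend on $n$}. We remove these operations one at a time by Khovanskii's version of Rolle's theorem \cite{Kh}, a method applied to electrostatic equilibria in \cite{GNS}. The phase of the exponential needs a separate argument, because it can wind many times. For it we pass to polygons with rational angles and obtain a count in which the common denominator cancels. Finally, curves of critical points are excluded by following an affine invariant to a reflex vertex.

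In view of Makar-Limanov's theorem, one might expect that only the reflex vertices need to be counted. Our second result shows that this is false.

\begin{thm}\label{thm:example}
For every $n\ge6$ there is a simply-connected polygonal domain with $n$ sides that has exactly one reflex vertex, at most two far spots, and at least $n-4$ hot spots. The reflex angle can be taken arbitrarily close to $\pi$.
\end{thm}

Thus no bound in Theorem \ref{thm:main} can grow more slowly than $n$, and Magnanini's conjecture fails by an arbitrary amount for unions of two convex polygons. Like the examples of \cite{GG}, ours are close to a strip. They are constructed in Section \ref{sec:lower}. We do not determine the exact order of growth between $n$ and $n^2$.

\section{Few sides allow only few hot spots (a B\'ezout theorem for the torsion function)}\label{sec:upper}

We first record two standard facts. As in \cite{LR}, the function
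\[
f=2v_z+\bar z
\]
is holomorphic in $\Omega$, and the critical points of $v$ are the fixed points of $\bar f$.

Next, let $1/2<\gamma<1$. Suppose that every boundary point is the apex of an exterior sector of fixed radius and of fixed opening greater than $2\pi-\pi/\gamma$. Comparison with $Cr^\gamma\cos\gamma\vartheta-r^2/2$, in polar coordinates at the apex, gives
\begin{equation}\label{eq:holder}
v\le C\dist(\cdot,\p\Omega)^\gamma,
\end{equation}
where $C$ depends only on $\gamma$, the sector, and an upper bound for $v$. By \eqref{eq:holder} and the maximum principle, the torsion function of a polygonal domain depends continuously on the vertices, locally uniformly together with all its derivatives.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bezout}]
Let $\Omega$ have $n$ sides and $k\le n/3$ boundary components.

\subsection*{Step 1 (Meromorphic data on the double)}

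Gluing $\ol\Omega$ to its mirror image along $\p\Omega$ produces a compact Riemann surface $X$ of genus $k-1$, with an anticonformal involution $\sigma$ that exchanges the two halves. When working at a vertex of angle $\alpha$, we apply a rigid motion so that $\Omega$ is locally $\{0<\arg z<\alpha\}$. Then
\[
t=z^\beta,\qquad \beta=\pi/\alpha,
\]
extends to a local coordinate on $X$.

There is a proper holomorphic map $\zeta$ of degree $k$ from $\Omega$ onto the upper half-plane, for instance the Ahlfors map \cite{Ah} followed by a M\"obius transformation. By reflection, $\zeta$ is a meromorphic function of degree $k$ on $X$. It is locally injective at every point of $\p\Omega$, because $\Im\zeta$ is positive on one half of $X$ and negative on the other. Its poles are thus simple and lie on $\p\Omega$. After a real M\"obius transformation, none of them is a vertex. The form $d\zeta$ has $k$ double poles, and hence $4k-4$ zeros, none of them on $\p\Omega$.

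With primes denoting derivatives in $z$, define on $\Omega$
\[
E=\zeta',\qquad A=\frac{E'}{E^2},\qquad B=\frac{if''}{E^3}.
\]
We call $\Omega$ \emph{rational with denominator $m$} if the unit tangent $\tau$ of each oriented side satisfies $\tau^m=1$.

\begin{lemma}\label{lem:mero}
The functions $A$ and $B$ extend to meromorphic functions on $X$ of degree at most $6n$. At each vertex, $z^3f''$ is a holomorphic function of $t$ that vanishes at $t=0$. If $\Omega$ is rational with denominator $m$, then $E^m$ extends to a meromorphic function on $X$ of degree at most $2mn$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Near a side contained in $\{y=0\}$, the harmonic function $v+y^2$ extends by odd reflection. The mixed third derivatives of $v$ in $z,\bar z$ vanish, so $\Re f''=v_{xxx}=0$ on that side. Hence $i\tau^3f''$ is real on a side with tangent $\tau$. So are $\tau E$ and $\tau^2E'$, since $\zeta$ is real there. Thus $A$, $B$, and in the rational case $E^m$, are real on the sides. They extend meromorphically to $X$ with the vertices removed.

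Let $z\in\Omega$ tend to a vertex. For a small fixed $c$, the disk of radius $c|z|$ about $z$ meets at most one side. The sum of $v$ and the squared distance to the line of the nearest side extends harmonically to this disk, and is $o(1)$ there. Interior estimates give $z^3f''\to0$. Moreover $E=\beta t\zeta_t/z$, where $\zeta_t=d\zeta/dt$ is holomorphic and nonzero at $t=0$. Therefore
\[
A=\frac1{\zeta_t}\,\frac{d}{dt}\log E,\qquad
B=\frac{iz^3f''}{(\beta t\zeta_t)^3},\qquad
E^m=(\beta\zeta_t)^m\,t^{\,m-m\alpha/\pi}.
\]
So $A$ has at most a simple pole at the vertex, and $B=o(|t|^{-3})$ has at most a double pole. This also proves the claim about $z^3f''$. In the rational case $m\alpha/\pi$ is an integer less than $2m$, so $E^m$ has at most a pole of order $m$.

The remaining poles of $A$ and $B$ lie at zeros of $d\zeta$. At a zero of order $j$ their orders are $j+1$ and at most $3j$, respectively. Hence both degrees are at most $2n+3(4k-4)\le6n$. The remaining poles of $E^m$ are the $k$ poles of $\zeta$, each with order $2m$. Hence $\deg E^m\le mn+2mk\le2mn$.
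\end{proof}

Write $D=d/d\zeta$. Every meromorphic function $h$ on $X$ satisfies $\deg Dh\le2\deg h+4k$, so
\begin{equation}\label{eq:degrees}
\deg D^lA,\ \deg D^lB\le 2^{l+3}n\qquad(l\ge0).
\end{equation}

\subsection*{Step 2 (Critical points are isolated)}

Suppose that $p\in\Omega$ is a non-isolated critical point. By \cite{ML}, $\Omega$ is not convex, so it has a reflex vertex. There $1/2<\beta<1$, and Lemma \ref{lem:mero} gives
\begin{equation}\label{eq:reflex}
f''=z^{-3}(a_1t+a_2t^2+\cdots).
\end{equation}
We claim that $a_1\ne0$. Otherwise $f''=O(|z|^{2\beta-3})$. Integrating twice, we find that $f$ is bounded near the vertex, so $v=O(|z|)$. But as a function of $t$, $v$ is positive and superharmonic in a half-disk. Hopf's lemma gives $v\ge c|z|^\beta$ on the bisector, which is a contradiction.

Consider
\[
I=I[f]=\frac{\bigl(3f''f''''-5(f''')^2\bigr)^3}{(f'')^8},
\]
which is a constant multiple of the cube of the classical equi-affine curvature of the graph of $f$. On a side, $i\tau^{j+1}f^{(j)}$ is real for each $j\ge2$, so $I$ is real. At any vertex the functions $z^{j+1}f^{(j)}$, $j\ge2$, are holomorphic in $t$, and the powers of $z$ cancel in $I$. Hence $I$ is meromorphic on $X$, and $I\circ\sigma=\bar I$. By \eqref{eq:reflex},
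\[
z^8\bigl(3f''f''''-5(f''')^2\bigr)=a_1^2(\beta-3)(3-2\beta)\,t^2+O(t^3).
\]
Thus $I$ has a double pole at the reflex vertex, and in particular it is not constant.

Put $g=\bar f$ and $f^*(w)=\ol{f(\bar w)}$. The fixed points of the holomorphic map $g\circ g=f^*\circ f$ accumulate at $p$, so $f^*$ is a local inverse of $f$. For a local inverse $h$ of $f$, the chain rule gives
\[
h''\circ f=-\frac{f''}{(f')^3},\qquad
\bigl(3h''h''''-5(h''')^2\bigr)\circ f=\frac{3f''f''''-5(f''')^2}{(f')^8},
\]
and therefore $I[h]\circ f=I[f]$. With $h=f^*$, this says that $\ol{I\circ g}=I$ near $p$.

Let $\mu$ be the metric on $X$ that equals $|dz|^2$ on both halves. It is real-analytic away from the vertices. The holomorphic germ $G=\sigma\circ g$, which takes values in $X$, satisfies
\begin{equation}\label{eq:G}
I\circ G=I,\qquad G^*\mu=|f'|^2|dz|^2 .
\end{equation}
Let $V$ be the finite set consisting of the critical values of $I$ and its values at the vertices. Choose a smooth path in $\Omega\setminus I^{-1}(V)$ that starts near $p$ and approaches the reflex vertex along the bisector. Since $I$ is a covering over the complement of $V$, the germ $G$ continues along this path and avoids the vertices. Both identities in \eqref{eq:G} persist by analyticity.

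At the end of the path, the first identity forces $G$ to converge to a pole of $I$. In a local coordinate $u$ centered at that pole, it also shows that $G$ is a convergent power series in a root of $t$. The length element of $\mu$ there is at most $C|u|^{\kappa-1}|du|$ for some $\kappa>0$. So the image of the path under $G$ has finite length. By the second identity, this length equals $\int|f'|\,|dz|$. That integral is infinite, since $|f'|\sim c|z|^{\beta-2}$ with $c>0$ by \eqref{eq:reflex}. This contradiction shows that every critical point is isolated.

\subsection*{Step 3 (Algebraic systems on the double)}

We say that a real-valued function $F(z,s)$, with $z\in X$ and $s\in\R^r$, has \emph{type $(a,b)$} if the following holds. It is a polynomial in $s$, in finitely many meromorphic functions $h_j$ on $X$, and in their conjugates. Its total degree in $s$ is at most $b$, and its degree in each of $h_j,\bar h_j$ is at most $d_j$, where $\sum_jd_j\deg h_j\le a$. The poles of the $h_j$ are excluded from the domain of $F$.

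\begin{lemma}\label{lem:alg}
If $F_1,\dots,F_{r+1}$ have type $(a,b)$ and $F_{r+2}$ has type $(ma,mb)$, then the system $F_1=\dots=F_{r+2}=0$ has at most $m(r+2)(r+1)a^2b^r$ nondegenerate solutions.
\end{lemma}

\begin{proof}[Proof of Lemma]
The map $(z,s)\mapsto(z,\sigma z,s)$ embeds $X\times\R^r$ as a totally real submanifold of maximal dimension in $X\times X\times\C\mathbb P^r$. Under this embedding, $\bar h_j$ is the restriction of the meromorphic function $\ol{h_j\circ\sigma}$ on the second factor. Each equation thus extends to a holomorphic section of a tensor product of pullbacks of hyperplane bundles. Such a line bundle is generated by its global sections. For an equation of type $(a,b)$, its degrees on the three factors are nonnegative and at most $a$, $a$ and $b$.

A nondegenerate real solution is a transversal common zero of these sections, so it survives a small perturbation of them. By Bertini's theorem, generic sections have only transversal common zeros, and the number of these is the product of the first Chern classes. Let $\omega_1,\omega_2$ be the point classes of the two copies of $X$, and let $\omega_3$ be the hyperplane class. Then that product is at most
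\[
m(a\omega_1+a\omega_2+b\omega_3)^{r+2}=m(r+2)(r+1)a^2b^r.\qedhere
\]
\end{proof}

\subsection*{Step 4 (Removing the transcendental functions)}

In this step $\Omega$ is rational with denominator $m$. It is essential that no constant depends on $m$.

On $U=\{z\in\Omega:E(z)\ne0\}$ we use $\zeta=\xi+i\eta$ as a local coordinate. Put $\psi_0=E/|E|$ and
\[
(\psi_1,\dots,\psi_9)=\bigl(|E|,\ |E|^{-1},\ x,\ y,\ \Re f',\ \Im f',\ \Re f,\ \Im f,\ v\bigr).
\]
Then $E=\psi_0\psi_1$ and $E^{-1}=\bar\psi_0\psi_2$. The definitions of $A$, $B$ and $f$ give
\begin{equation}\label{eq:chain}
\begin{aligned}
d\psi_0&=i\psi_0\Im(A\,d\zeta), &\qquad d|E|^{\pm1}&=\pm|E|^{\pm1}\Re(A\,d\zeta),\\
dz&=E^{-1}d\zeta, & df'&=-iBE^2\,d\zeta,\\
df&=f'E^{-1}d\zeta, & dv&=\Re\bigl((f-\bar z)E^{-1}d\zeta\bigr).
\end{aligned}
\end{equation}
This system is triangular: $d\psi_j$ involves only $A$, $B$ and $\psi_0,\dots,\psi_j$.

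For $-1\le j\le9$, let $\cR_j(d)$ consist of the functions on $U\times\R^r$, with $r\le d$, that are real polynomials of degree at most $d$ in $s_1,\dots,s_r$ and in the real and imaginary parts of
\[
\zeta,\qquad D^lA,\ D^lB\quad(0\le l\le d),\qquad \psi_0,\dots,\psi_j .
\]
For $j=-1$, none of the functions $\psi$ occurs. Below, $d'$ and $C(d)$ denote numbers that depend only on $d$ and may change from line to line. By \eqref{eq:chain}, differentiation in $\xi$, $\eta$ or $s$ maps $\cR_j(d)$ into $\cR_j(d')$.

\begin{prop}\label{prop:count}
A system of $r+2$ equations from $\cR_j(d)$ has at most $C(d)n^2$ nondegenerate solutions in $U\times\R^r$.
\end{prop}

\begin{proof}[Proof of Proposition]
We use induction on $j$, for all $d$ at once. The case $j=-1$ follows from \eqref{eq:degrees} and Lemma \ref{lem:alg}, with all equations of the same type.

Let $j\ge0$, and select $N$ nondegenerate solutions. In the equations, replace $\psi_j$ by a new variable $w\in W$, where $W=\R$ if $j\ge1$ and $W$ is the unit circle if $j=0$. In the second case we treat $w$ as a pair of real variables, and append the equation $|w|^2=1$ to every system below. We obtain a map
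\[
F:Y=U\times\R^r\times W\to\R^{r+2}
\]
with components in $\cR_{j-1}(d')$. Subtracting a small constant vector from $F$ only displaces the $N$ solutions slightly. By Sard's theorem, we may therefore assume that $0$ is a regular value.

Then $\Gamma=F^{-1}(0)$ is a one-dimensional submanifold that is closed in $Y$. The signed maximal minors of the Jacobian matrix of its equations form a nowhere vanishing tangent field $T$ on $\Gamma$, with components in $\cR_{j-1}(d')$. The selected solutions give $N$ \emph{marked points}, at which $\Gamma$ crosses the hypersurface $\{w=\psi_j\}$ transversally.

We define a function $J\in\cR_{j-1}(d')$ as follows. If $j\ge1$, write $d\psi_j=P\,d\xi+Q\,d\eta$ using \eqref{eq:chain}, replace $\psi_j$ by $w$ in $P$ and $Q$, and set
\[
J=(dw-P\,d\xi-Q\,d\eta)(T).
\]
At each zero of $w-\psi_j$ on $\Gamma$, this is the derivative of $w-\psi_j$ along $T$. If $j=0$, set
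\[
J=\bigl(\Im(\bar w\,dw)-\Im(A\,d\zeta)\bigr)(T),
\]
which is the derivative of $\arg(w\bar\psi_0)$ along $T$ everywhere on $\Gamma$. In both cases $J\ne0$ at the marked points.

Let $N_\infty$ be the number of noncompact components of $\Gamma$ that contain a marked point. Consecutive marked points bound $N-N_\infty$ compact arcs with disjoint interiors. (On a closed component, the two ends of an arc may coincide.) Let $N_0$ be the number of these arcs on which $J$ has a zero, and let $N_1$ be the number of the others. Then $N=N_\infty+N_0+N_1$, and we bound the three terms separately.

\emph{Noncompact components.} The function
\[
\Phi=|s|^2+|w|^2+|\zeta|^2+|A|^2+1/\Im\zeta
\]
is proper on $Y$, because $\zeta$ is a proper map and $A$ has a pole at each zero of $E$. If $R$ is a large regular value of $\Phi|_\Gamma$, each of the $N_\infty$ components therefore contains a nondegenerate solution of
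\[
F=0,\qquad(\Phi-R)\Im\zeta=0.
\]
The induction hypothesis gives $N_\infty\le C(d)n^2$.

\emph{Arcs on which $J$ has a zero.} Let $\e>0$ be a small regular value of $J^2|_\Gamma$. Since $J\ne0$ at the endpoints, the interior of each such arc contains a nondegenerate solution of $F=0$, $J^2=\e$. The induction hypothesis gives $N_0\le C(d)n^2$.

\emph{Arcs on which $J$ has no zero.} If $j\ge1$, there are none. Indeed, on such an arc $w-\psi_j$ would vanish at both ends and have a derivative of the same strict sign at all of its zeros.

If $j=0$, then along such an arc $w\bar\psi_0$ travels at least once around the unit circle, with nonzero speed. Its $m$-th power travels around at least $m$ times. So the interior of the arc contains at least $2m$ nondegenerate solutions of
\[
F=0,\qquad |w|^2=1,\qquad \Re\bigl(w^m\,\ol{E^m}\bigr)=0 .
\]
By Lemma \ref{lem:mero}, the last equation has type $(2mn,m)$. By \eqref{eq:degrees}, the others have type $(C(d)n,C(d))$. Lemma \ref{lem:alg} now gives $2mN_1\le C(d)\,mn^2$, and the denominator $m$ cancels.
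\end{proof}

\subsection*{Step 5 (Conclusion)}

Let $\Omega$ be any polygonal domain with $n$ sides, and select $N$ nondegenerate solutions of the system in Theorem \ref{thm:bezout}. Rotate the line of each side slightly, so that the domain becomes rational. The vertices move only slightly, so the $N$ solutions persist. After adding small generic constants to $P_1$ and $P_2$, we may also assume that these solutions avoid the finite set $\Omega\setminus U$. Since
\[
\p_x=\Re E\,\p_\xi+\Im E\,\p_\eta,\qquad \p_y=-\Im E\,\p_\xi+\Re E\,\p_\eta,
\]
both equations belong to $\cR_9(d')$. Proposition \ref{prop:count} with $r=0$ gives $N\le C(d)n^2$. This proves Theorem \ref{thm:bezout}.

Now take any $N$ critical points of $v$, degenerate or not. By Step 2, they are strict local minima of $|\nabla v|^2$. Let $(c_1,c_2)$ be a sufficiently small regular value of the map $\nabla(|\nabla v|^2)$. Then $|\nabla v|^2-c_1x-c_2y$ has a local minimum near each of the $N$ points, and these minima are nondegenerate solutions of $\nabla(|\nabla v|^2)=(c_1,c_2)$. Theorem \ref{thm:bezout} with $d=2$ gives $N\le C(2)n^2$. This proves Theorem \ref{thm:main}.
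\end{proof}

\section{Polygons with one reflex corner and many hot spots}\label{sec:lower}

In a half-strip of width $\pi$, the torsion function is $y(\pi-y)$ plus a sum of modes $e^{-kx}\sin ky$. With one reflex corner, we can close the left end so that the first and third modes vanish and the second does not. The second mode pushes the ridge sideways and raises it by a multiple of $e^{-4x}$. Against this background, each further convex corner of the right size creates a hot spot.

For a Lipschitz function $\phi\le1$ with $|\phi'|\le1/10$, write
\[
\Omega[\phi]=\{x+iy:0<y<\pi+\phi(x)\}.
\]
If this domain is unbounded, its torsion function means the bounded solution of \eqref{eq:torsion}. Estimate \eqref{eq:holder} holds for all such domains with $\gamma=9/10$ and an absolute constant. The maximum principle holds for bounded harmonic functions in them. As barriers we use $e^{\pm x/2}\cos\frac{2y-\pi}{4}$, which are harmonic and comparable to $e^{\pm x/2}$ for $0\le y\le\pi+1$.

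The effect of a single corner is described by the harmonic function
\[
L(x+iy)=\int_x^\infty\arg\bigl(1+e^{-s-iy}\bigr)\,ds,\qquad |y|<\pi .
\]
It extends continuously to $|y|\le\pi$, vanishes for $y=0$, and satisfies
\begin{equation}\label{eq:L}
\begin{gathered}
L(x+i\pi)=\pi\min(x,0),\qquad L_x(x+i\pi/2)=\arctan e^{-x},\\
L(x+iy)=\sum_{k\ge1}\frac{(-1)^k}{k^2}\,e^{-kx}\sin ky\qquad(x\ge0).
\end{gathered}
\end{equation}
Since $L_y=-\log|1+e^{-z}|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Lholder}
|L(x+iy)-L(x+iy')|\le C(1+|x|)\,|y-y'|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $M=n-5$.

\subsection*{Step 1 (An end that suppresses the first and third modes)}

Let $x_j=\log(j/3)$ for $j=1,2,3$. Let $K\subset\R^2$ be the closed disk of radius $1/10$ about $(5,-4)$. For $a=(a_1,a_2)\in K$, $a_3=1$, and small $\e>0$, set
\[
\phi_a(x)=\e\sum_{j=1}^3a_j\min(x-x_j,0).
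\]
From left to right, the slopes of $\phi_a$ are about $2\e$, about $-3\e$, then $\e$, and then $0$. Also $\phi_a\le2\e$. The domain $\Omega[\phi_a]$ ends in a tip on the left and is a half-strip for $x>0$.

Let $v_a$ be its torsion function, and let $u_a=v_a-y(\pi-y)$. This function is bounded and harmonic. It vanishes on the lower boundary and equals $\pi\phi_a+\phi_a^2$ on the upper one. In particular,
\begin{equation}\label{eq:modes}
u_a=\sum_{k\ge1}c_k(a)\,e^{-kx}\sin ky\qquad(x>0).
\end{equation}
The coefficients $c_k$ are uniformly bounded. They are continuous in $a$, by \eqref{eq:holder} and the maximum principle.

\begin{lemma}\label{lem:end}
If $\e$ is small enough, then $c_2$ has no zero on $K$, and the image of $K$ under $(c_1,c_3)$ contains a neighborhood of the origin.
\end{lemma}

\begin{proof}[Proof of Lemma]
The function $u_a-\e\sum_ja_jL(z-x_j-2\e i)$ is bounded and harmonic in $\Omega[\phi_a]$. By \eqref{eq:L}, \eqref{eq:Lholder} and the bound $|\phi_a|\le C\e|x|$, its boundary values are $O(\e^{3/2}(1+|x|)^2)$. The barriers show that it is $O(\e^{3/2}\cosh(x/2))$ throughout the domain. Taking Fourier coefficients on $x=0$, and using \eqref{eq:L} and \eqref{eq:Lholder} once more, we find
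\[
\frac{c_k(a)}{\e}=\frac{(-1)^k}{3^kk^2}\bigl(a_1+2^ka_2+3^k\bigr)+O(\e^{1/2}),
\]
uniformly on $K$. For $k=2$ the bracket is less than $-1$ on $K$. For $k=1,3$ the main terms form an invertible affine map that sends $(5,-4)$ to the origin. So, for small $\e$, the image of $\p K$ under $(c_1,c_3)$ has winding number $\pm1$ about all points near the origin. These points therefore lie in the image of $K$.
\end{proof}

Fix such an $\e$, and choose $\nu_0,\nu_1$ with $0<\nu_0\le c_2^2\le\nu_1$ on $K$.

\subsection*{Step 2 (A model for the height of the ridge)}

Define
\[
\theta(s)=e^{4s}\Bigl(\arctan e^{-s}-e^{-s}+\tfrac13e^{-3s}\Bigr)=e^{4s}\int_0^{e^{-s}}\frac{t^4}{1+t^2}\,dt .
\]
The integral shows that $0<\theta(s)\le e^{-|s|}$. Choose $b$ with $b\,\theta(0)>4\nu_1$, and then $T\ge1$ with $2be^{-T}/(1-e^{-2T})<4\nu_0$. For $1\le j\le M$, put $s_j=2jT$ and $b_j=be^{-4s_j}$. Set
\[
G(s,y)=\sum_{j=1}^Mb_j\Bigl(L(s-s_j+iy)+e^{s_j-s}\sin y+\tfrac19e^{3(s_j-s)}\sin3y\Bigr)
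\]
and, for $\nu\in[\nu_0,\nu_1]$,
\[
P_\nu(s)=\nu e^{-4s}+G(s,\pi/2).
\]
By \eqref{eq:L}, we have $e^{4s}P_\nu'(s)=-4\nu+b\sum_j\theta(s-s_j)$. Our choice of $b$ and $T$ gives
\begin{equation}\label{eq:signs}
P_\nu'<0\ \text{ at }T,3T,\dots,(2M+1)T,\qquad P_\nu'>0\ \text{ at }2T,4T,\dots,2MT .
\end{equation}

\subsection*{Step 3 (Realizing the model with distant convex corners)}

Let $R$ be large and put $\lambda=e^{-4R}$. Constants may now depend on all earlier choices, but not on $R$. By Lemma \ref{lem:end}, there is $a=a(R)\in K$ with
\begin{equation}\label{eq:tuning}
c_1(a)=\lambda e^{R}\sum_jb_je^{s_j},\qquad c_3(a)=\tfrac19\lambda e^{3R}\sum_jb_je^{3s_j},
\end{equation}
because both right-hand sides tend to zero. We let $R\to\infty$ along a sequence on which $c_2(a)^2$ converges, and call the limit $\nu$. Put
\[
\chi(x)=\lambda\sum_jb_j\min(x-R-s_j,0),\qquad \ell(z)=\lambda\sum_jb_jL(z-R-s_j).
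\]
Let $\tilde v$ be the torsion function of $\tilde\Omega=\Omega[\phi_a+\chi]\subset\Omega[\phi_a]$. We have $|\chi|\le CR\lambda$ on $\Omega[\phi_a]$. So \eqref{eq:holder} and the maximum principle give $|\tilde v-v_a|\le C(R\lambda)^{9/10}$ in $\tilde\Omega$.

The function $\mathcal E=\tilde v-v_a-\ell$ is bounded and harmonic in $\tilde\Omega\cap\{x>1\}$. It vanishes for $y=0$, and it is $O((R\lambda)^{9/10})$ for $x=1$. On the upper boundary $y=\pi+\chi(x)$ it vanishes when $x\ge R+s_M$. On the rest of the upper boundary, \eqref{eq:Lholder} and \eqref{eq:modes} give
\[
\mathcal E=(\pi\chi-\ell)+\chi^2-u_a=O\bigl((R\lambda)^{3/2}\bigr)+O\bigl(R\lambda e^{-x}\bigr).
\]
By the maximum principle,
\[
|\mathcal E|\le C(R\lambda)^{3/2}+C(R\lambda)^{9/10}e^{-x/2}.
\]
For $x\ge R$ this is $o(\lambda)$, since $\frac9{10}\cdot4+\frac12>4$. Combining this with \eqref{eq:modes} and \eqref{eq:tuning}, we obtain
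\[
\tilde v(R+s+iy)=y(\pi-y)+\sqrt\lambda\,c_2e^{-2s}\sin2y+\lambda\bigl(G(s,y)+c_4e^{-4s}\sin4y\bigr)+o(\lambda),
\]
uniformly in $y$ and in $s\in[0,(2M+1)T]$.

Write $y=\pi/2+t$. The first two terms equal $\pi^2/4-t^2-\sqrt\lambda\,c_2e^{-2s}\sin2t$, and the rest is $O(\lambda)$. So the maximum over $y$ is attained where $t=O(\sqrt\lambda)$. Completing the square gives
\[
\max_y\tilde v(R+s+iy)=\frac{\pi^2}4+\lambda P_\nu(s)+o(\lambda).
\]
Consider the $M+1$ disjoint regions
\begin{equation}\label{eq:slabs}
\{x<R+T\},\qquad\{R+2jT<x<R+(2j+1)T\}\quad(1\le j\le M).
\end{equation}
By \eqref{eq:signs}, we can fix $R$ so large that each region contains a point of $\tilde\Omega$ at which $\tilde v$ exceeds its maximum on the vertical lines bounding that region.

\subsection*{Step 4 (Closing the polygon)}

For small $\delta>0$, let
\[
\phi=\phi_a+\chi-\delta\max(x-R-s_M,0),\qquad\Omega=\Omega[\phi].
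\]
This is a bounded simply-connected polygon. Its vertices are two tips on the real axis and the points of the upper boundary over $x_1,x_2,x_3,R+s_1,\dots,R+s_M$. There are $M+5=n$ of them. Only the vertex over $x_2$ is reflex, and its angle is $\pi+O(\e)$.

Let $v$ be the torsion function of $\Omega$. By \eqref{eq:holder} and the barriers,
\[
0\le\tilde v-v\le C\delta^{9/10}\cosh(x/2)\quad\text{in }\Omega.
\]
So the strict inequalities at the end of Step 3 also hold for $v$ when $\delta$ is small. Hence $v$ attains an interior maximum in the part of $\Omega$ lying in each region \eqref{eq:slabs}. This gives at least $M+1=n-4$ hot spots.

\subsection*{Step 5 (There are at most two far spots)}

In $\Omega$ we have $\dist(\cdot,\p\Omega)=\min(y,h)$, where $h$ is the distance to the entire graph of $\pi+\phi$. At a far spot, $h$ must have a local maximum along the horizontal line through that point. Otherwise a small horizontal move, followed by a much smaller upward move, would increase both $y$ and $h$.

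The slopes of $\phi$ are nonzero and $O(\e)$, and they change sign only at $x_1$, $x_2$ and $R+s_M$. The points of the graph nearest to $z\in\Omega$ lie within horizontal distance $O(\e)$ of $z$, while the corners are at least $\log(3/2)$ apart. So, for small $\e$, the function $h$ agrees locally with the distance to a graph formed by two adjacent sides prolonged to rays.

If that graph is monotone, then $h$ is strictly monotone along horizontal lines. If its corner lies over $x_2$, then $h$ is convex and is not constant on any horizontal segment. Neither case allows a far spot. If the corner lies over $x_1$ or $R+s_M$, then $\min(y,h)$ is locally the distance to the boundary of a triangle, whose only local maximum is the incenter. Thus $\Omega$ has at most two far spots.
\end{proof}

\begin{remark}
By Theorems \ref{thm:main} and \ref{thm:example}, the largest number of hot spots of an $n$-gon lies between $n-4$ and $Cn^2$. We expect linear growth, but have not proved it. The constant $C$ can be computed from the proof, and it is very large. The linear bound in \cite{LR} comes from iterating $\bar f$ on the whole sphere. That argument is not available here, because for a polygon the continuation of $f$ is in general multivalued.
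\end{remark}

\end{document}
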